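# A short proof of the Shakhmatov–Yañez theorem on SSGP topologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shakhmatov and Yañez proved that the direct sum of a wide subgroup of $\mathbb Q^m$ and a countable abelian group admits a metrizable group topology with the small subgroup generating property. Their proof is a long forcing-style construction. We give a short proof by embedding the group in one fixed metric group of step functions. The only result we quote in it is that homomorphisms into divisible groups extend. The same argument applies to every abelian group of cardinality at most $\mathfrak c$ that contains a wide subgroup.

## 1. Introduction

For a subset $U$ of a group $K$, put $\operatorname{Cyc}(U)=\{x\in K:\langle x\rangle\subseteq U\}$. A topological group has the *small subgroup generating property* (is *SSGP*) if $\operatorname{Cyc}(U)$ generates a dense subgroup for every neighbourhood $U$ of the identity.

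Let $m\ge1$. A subgroup $G$ of $\mathbb Q^m$ is *wide* if $\mathbb Z^m\subseteq G$ and infinitely many primes occur in the reduced denominators of the coordinates of elements of $G$ [SY, Definition 6.1]. The order of a vector modulo $\mathbb Z^m$ is the least common denominator of its coordinates. So the second condition says that **$G/\mathbb Z^m$ has an element of order $p$ for infinitely many primes $p$.**

**Theorem 1** (Shakhmatov–Yañez [SY, Theorem 9.2]). *Let $G$ be a wide subgroup of $\mathbb Q^m$ and let $H$ be an at most countable abelian group. Then $G\oplus H$ admits a metrizable SSGP group topology.*

### Previous work

Gould [G] introduced the property. As reported in [CG], he constructed SSGP topologies on $\mathbb Q$ and on the groups $\mathbb Z[1/p:p\in\pi]$ for infinite sets $\pi$ of primes. Comfort and Gould [CG] asked which abelian groups admit a Hausdorff SSGP topology. Dikranjan and Shakhmatov [DS1] answered this up to one case, their Question 13.1. Theorem 1 settles that case and completes the classification.

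To my knowledge, the proof in [SY] is the only proof of Theorem 1 in the literature. It builds a neighbourhood base from a partially ordered set of finite neighbourhood systems, by meeting countably many dense sets. Its main difficulty is to enlarge the neighbourhoods without changing their traces on the subgroup already treated. The argument occupies five sections, with thirteen lemmas and eleven claims. The same method has since been applied to free groups [SY2, Y].

### What is new

The contribution of this note is the proof in Section 2. It uses no partial order, no recursive construction of neighbourhoods, and no result from [SY] or [DS1]. It also gives the following stronger statement.

**Theorem 2.** *There is a separable metric abelian group $L$ with the following property. Every abelian group $K$ with $|K|\le\mathfrak c$ that contains a copy of a wide subgroup of some $\mathbb Q^m$ is isomorphic to a dense SSGP subgroup of $L$.*

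The group $L$ is a variant of the step-function group of Hartman and Mycielski [HM]. The use of short steps to generate small subgroups goes back to Dierolf and Warken [DW]; see also [CG]. Dikranjan and Shakhmatov [DS2] used dense embeddings into such groups, extended by divisibility, to construct minimally almost periodic topologies.

Density is not enough for our purpose, because SSGP does not pass to dense subgroups [CG]. The new point is that one can choose a $p$-th root of a function to lie within $1/p$ of any given step, while controlling its support. A wide group lets us make infinitely many such choices independently, one for each available prime.

## 2. Proof of Theorem 1

We use Baer's extension theorem [F, §21]: *a homomorphism from a subgroup of an abelian group into a divisible abelian group extends to the whole group.*

### The group $L$

For $c\in\mathbb Q/\mathbb Z$, let $|c|$ be the distance from a representative of $c$ to the nearest integer. By an *interval* we mean a set $[a,b)$ with rational endpoints $0<a<b\le1$. The intervals $J_k=[2^{-k},2^{-k+1})$, $k\ge1$, partition $(0,1)$.

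Let $L$ be the group of all functions $f\colon(0,1)\to\mathbb Q/\mathbb Z$ such that each $J_k$ splits into finitely many intervals on which $f$ is constant. Put

$$\|f\|=\int_0^1|f(t)|\,dt,\qquad \sigma(f)=\text{the measure of }\{t:f(t)\ne0\}.$$

Then $\|f-f'\|$ is an invariant metric, and it makes $L$ a topological group. Clearly

$$\|kf\|\le\sigma(f)\qquad\text{for all }f\in L,\ k\in\mathbb Z. \tag{1}$$

A *step* is a function in $L$ that is constant on one interval and zero elsewhere. There are countably many steps. Moreover, for every $\varepsilon>0$,

$$\text{the steps }\varphi\text{ with }\sigma(\varphi)<\varepsilon\text{ generate a dense subgroup of }L. \tag{2}$$

Indeed, changing $f\in L$ to zero on $(0,2^{-k})$ moves it by at most $2^{-k}$. The result is a finite sum of steps, and these can be cut into steps as short as we like.

**Root Lemma.** *For all $f,\varphi\in L$ and every integer $p\ge1$ there is $r\in L$ with*

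$$pr=f,\qquad \|r-\varphi\|\le 1/p,\qquad \sigma(r)\le\sigma(\varphi)+\sigma(f).$$

*In particular, $L$ is divisible.*

*Proof.* Let $\theta(t)\in\mathbb Q\cap[0,1)$ represent $f(t)-p\varphi(t)$, and put

$$r(t)=\varphi(t)+\theta(t)/p \pmod{\mathbb Z}.$$

Then $pr=f$ and $|r(t)-\varphi(t)|\le1/p$. The function $r$ is constant on every interval on which both $f$ and $\varphi$ are constant, and it vanishes wherever both vanish. ∎

### The embedding

Put $K=G\oplus H$ and $A=\mathbb Z^m\oplus H$.

**Step 1: choose elements of $G$.** Since $G$ is wide, there are primes $p_1<p_2<\cdots$ and elements $u_n\in G$ of order $p_n$ modulo $\mathbb Z^m$. Put $g_n=n!\,u_n$, so that $p_ng_n\in n!\,\mathbb Z^m$. As $p_n>n$ and $A\cap G=\mathbb Z^m$, the element $g_n$ has order $p_n$ modulo $A$.

**Step 2: embed $A$.** Write $A\setminus\{0\}=\{a_1,a_2,\dots\}$. Each cyclic group $\langle a_k\rangle$ has a nonzero homomorphism to $\mathbb Q/\mathbb Z$. Extend it to $\chi_k\colon A\to\mathbb Q/\mathbb Z$. Then

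$$e(a)(t)=\chi_k(a)\qquad(t\in J_k)$$

defines an injective homomorphism $e\colon A\to L$.

Each $\chi_k(\mathbb Z^m)$ is a finitely generated subgroup of $\mathbb Q/\mathbb Z$, hence finite. So for fixed $N$ and all large $n$, the maps $\chi_1,\dots,\chi_N$ vanish on $n!\,\mathbb Z^m$, and $e(p_ng_n)$ vanishes on $[2^{-N},1)$. Therefore

$$\delta_n:=\sigma\bigl(e(p_ng_n)\bigr)\longrightarrow0 .$$

**Step 3: extend the embedding to $K$.** Let $\varphi_1,\varphi_2,\dots$ list all steps, each one infinitely often. The Root Lemma gives $r_n\in L$ with

$$p_nr_n=e(p_ng_n),\qquad \|r_n-\varphi_n\|\le1/p_n,\qquad \sigma(r_n)\le\sigma(\varphi_n)+\delta_n. \tag{3}$$

Extend $e$ to $A+\langle g_1,g_2,\dots\rangle$ by

$$E\Bigl(a+\sum k_ng_n\Bigr)=e(a)+\sum k_nr_n,$$

where $a\in A$, $k_n\in\mathbb Z$ and the sums are finite. To see that $E$ is well defined, suppose that $a+\sum k_ng_n=0$. The $g_n$ have distinct prime orders modulo $A$, so $k_n=l_np_n$ with $l_n\in\mathbb Z$ for every $n$. By (3),

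$$e(a)+\sum k_nr_n=e\Bigl(a+\sum l_np_ng_n\Bigr)=0.$$

Since $L$ is divisible, $E$ extends to a homomorphism $E\colon K\to L$.

Every nonzero element of $K$ has a nonzero multiple in $A$: either it lies in $H$, or we clear the denominators of its nonzero $G$-component. As $E$ is injective on $A$, it is injective on $K$.

**Step 4: $E(K)$ is SSGP.** Let $U$ be a neighbourhood of $0$ in $E(K)$, and choose $\varepsilon>0$ with $\{f\in E(K):\|f\|<\varepsilon\}\subseteq U$. Let $S$ be the closure of $\langle\operatorname{Cyc}(U)\rangle$ in $L$.

Take a step $\varphi$ with $\sigma(\varphi)<\varepsilon$, and let $n\to\infty$ through the indices with $\varphi_n=\varphi$. By (3), the elements $r_n=E(g_n)$ converge to $\varphi$ and eventually satisfy $\sigma(r_n)<\varepsilon$. By (1), they eventually lie in $\operatorname{Cyc}(U)$. Hence $\varphi\in S$.

By (2), $S=L$. Thus $\langle\operatorname{Cyc}(U)\rangle$ is dense in $L$, and in particular in $E(K)$. So $E(K)$ is a dense SSGP subgroup of $L$, and the metric $\|E(x)-E(y)\|$ gives the required topology on $K$. ∎

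## 3. Complements

Nothing in this section is needed for Theorem 1.

**Proof of Theorem 2.** The group $L$ is separable by (2). Let $G\subseteq K$ be a wide subgroup of $\mathbb Q^m$. Steps 1–4 used only the following properties of the subgroup $A$ of $K$:

- (a) $A\cap G=\mathbb Z^m$;
- (b) every nonzero element of $K$ has a nonzero multiple in $A$;
- (c) some sequence of homomorphisms $\chi_k\colon A\to\mathbb Q/\mathbb Z$ separates the points of $A$.

By Zorn's lemma, choose a subgroup $H$ of $K$ maximal subject to $H\cap G=\{0\}$, and put $A=\mathbb Z^m\oplus H$. Then (a) holds.

For (b), it suffices to consider $x\in K\setminus H$. By maximality, some multiple of $x$ has the form $g+h$ with $0\ne g\in G$ and $h\in H$. Now clear the denominators of $g$.

For (c), let $P=(\mathbb Q/\mathbb Z)^{\mathbb N}$. As in Step 2, the countable group $\mathbb Q$ embeds in $P$. So the divisible group $P\cong P^{\mathbb N}$ contains $\mathbb Q^{\mathbb N}$, and it contains $(\mathbb Z/p\mathbb Z)^{\mathbb N}$ for every prime $p$. Its torsion-free rank and all its $p$-ranks therefore equal $\mathfrak c$. By the structure theorem for divisible groups [F, §§23–24], $P$ contains a copy of the divisible hull of every abelian group of cardinality at most $\mathfrak c$. Take the $\chi_k$ to be the coordinates of an embedding $A\to P$. ∎

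The bound $|K|\le\mathfrak c$ in Theorem 2 is optimal, since a separable metric space has at most $\mathfrak c$ points.

Finally, we recall how Theorem 1 enters the classification. The *divisible rank* of an abelian group $K$ is the least rank of the groups $nK$, $n\ge1$. Write $t(K)$ for the torsion subgroup. Theorem 1 and [DS1, Theorem 13.2] show that an abelian group $K$ of positive finite divisible rank admits a Hausdorff SSGP topology if and only if $K/t(K)$ is isomorphic to a wide group [SY, Theorem 4.1].

In [SY] the condition is phrased as infinite rank of a quotient $G/\mathbb Z^m$, where $\mathbb Z^m\subseteq G\subseteq\mathbb Q^m$ and $G\cong K/t(K)$. This is equivalent to wideness, because each $p$-rank of that quotient is at most $m$. The existence half of the classification follows quickly from Theorem 1, with a metrizable topology and in every cardinality.

**Corollary 3.** *Let $K$ be an abelian group of finite divisible rank such that $K/t(K)$ is isomorphic to a wide group. Then $K$ admits a metrizable SSGP group topology.*

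*Proof.* By the algebraic result [DS3, Proposition 7.8], finite divisible rank implies $K=G\oplus D\oplus B$, where $G$ is torsion-free, $D$ is a divisible torsion group of finite rank, and $B$ is bounded. Thus $G\cong K/t(K)$ and $D$ is countable.

The group $B$ is a direct sum of cyclic groups of finitely many different orders [F, §17]. Collecting the orders that occur infinitely often gives $B=B_0\oplus B_1$, with $B_0$ finite and $B_1\cong B_1^{(\mathbb N)}$. Theorem 1 applies to $G\oplus(D\oplus B_0)$.

As in [CG], identify $B_1$ with the group $\bigoplus_{q\in\mathbb Q\cap(0,1]}B_1\cdot\mathbf 1_{[0,q)}$ of $B_1$-valued step functions on $[0,1)$ with rational breakpoints. Give it the metric $\sigma(f-f')$. Every element is a finite sum of elements with arbitrarily small $\sigma$, and $\sigma(kf)\le\sigma(f)$ for all $k\in\mathbb Z$. So $B_1$ is SSGP.

A product of two metrizable SSGP groups is metrizable and SSGP, because $\operatorname{Cyc}(U\times V)=\operatorname{Cyc}(U)\times\operatorname{Cyc}(V)$. This gives the required topology on $K$. ∎

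## References

Numbered statements in [SY] and [DS3] are cited from the arXiv versions. The results of [DS1] are quoted as stated in [SY].

[CG] W. W. Comfort and F. R. Gould, *Some classes of minimally almost periodic topological groups*, Appl. Gen. Topol. 16 (2015), 141–165; arXiv:1410.2996.

[DS1] D. Dikranjan and D. Shakhmatov, *Topological groups with many small subgroups*, Topology Appl. 200 (2016), 101–132.

[DS2] D. Dikranjan and D. Shakhmatov, *Final solution of Protasov–Comfort's problem on minimally almost periodic group topologies*, arXiv:1410.3313.

[DS3] D. Dikranjan and D. Shakhmatov, *A complete solution of Markov's problem on connected group topologies*, Adv. Math. 286 (2016), 286–307; arXiv:1509.06660.

[DW] S. Dierolf and S. Warken, *Some examples in connection with Pontryagin's duality theorem*, Arch. Math. 30 (1978), 599–605.

[F] L. Fuchs, *Infinite Abelian Groups*, Vol. I, Academic Press, 1970.

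[G] F. R. Gould, *On certain classes of minimally almost periodic groups*, Ph.D. thesis, Wesleyan University, 2009.

[HM] S. Hartman and J. Mycielski, *On the imbedding of topological groups into connected topological groups*, Colloq. Math. 5 (1958), 167–169.

[SY] D. Shakhmatov and V. H. Yañez, *SSGP topologies on abelian groups of positive finite divisible rank*, Fund. Math. 244 (2019), 125–145; arXiv:1704.08554.

[SY2] D. Shakhmatov and V. H. Yañez, *SSGP topologies on free groups of infinite rank*, arXiv:1902.00840.

[Y] V. H. Yañez, *Topologically simple and metrizable free groups with no non-trivial NSS quotients*, arXiv:2603.26210.
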